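\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\capa}{\mathsf{Cap}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of Explicit Capacity Upper Bounds\\ for the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheraghchi (STOC 2018) proved that the capacity $C(d)$ of the binary deletion
channel is at most $(1-d)\log\varphi$ for $d\ge1/2$ and, if $C$ is convex, at most
$1-d\log(4/\varphi)$ for $d<1/2$, where $\varphi$ is the golden ratio. We give a
one-page proof of a stronger statement, using only basic properties of entropy
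and an identity for the variance of a bit. Our results are as follows:
\begin{enumerate}
\item For every deletion probability $d$,
\[
C(d)\le(1-d)\log\bigl(1+2^{-4d/(1+d)}\bigr).
\]
The coefficient of $1-d$ tends to $\log(5/4)<0.322$ as $d\to1$.
\item Consequently, both of Cheraghchi's bounds hold with $3/2$ in place of
$\varphi$, and the convexity assumption is unnecessary.
\item By a separate short argument, we recover his reduction for general repeat
channels and his variational bounds for the deletion and Poisson-repeat channels.
\end{enumerate}
\end{abstract}

\section{Introduction}

The binary deletion channel removes each bit of its input independently with
probability $d$. The receiver is given the \emph{trace}, which is the string of
surviving bits, and is not told where these bits came from. Although the model
takes two sentences to define, its capacity $C(d)$ is not known for any
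$d\in(0,1)$. Revealing the deleted positions gives $C(d)\le1-d$. Substantial
improvements on this bound have required either a computer or a long analysis.
The purpose of this paper is to obtain one by a short argument.

\subsection{Previous work}\label{sec:previous}

We mention the results closest to ours and refer to \cite{Mit09,CR21} for
surveys. It is known that $C(d)=1-(1+o(1))h(d)$ as $d\to0$, where $h$ is the
binary entropy function \cite{KMS10,KM13}, and that $C(d)\ge(1-d)/9$ for all $d$
\cite{MD06}. Diggavi, Mitzenmacher and Pfister \cite{DMP07} and Fertonani and
Duman \cite{FD10} obtained upper bounds by giving the receiver side information
and solving the resulting optimization problems numerically. Larger computations
of this kind \cite{RC23,PR26} led to $C(d)\le0.3578(1-d)$ for $d\ge0.64$. A bound
at one value of $d$ extends to larger values because $C(d)/(1-d)$ is
non-increasing, by a theorem of Rahmati and Duman \cite{RD15}.

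Cheraghchi \cite{Che19} gave the first explicit nontrivial bound, away from the
limit $d\to0$, whose proof needs no computer. With $\varphi=(1+\sqrt5)/2$, his
theorem states that
\begin{equation}\label{eq:golden}
C(d)\le
\begin{cases}
(1-d)\log\varphi & d\ge1/2,\\
1-d\log(4/\varphi) & d<1/2,
\end{cases}
\end{equation}
where the second case assumes Dalai's conjecture \cite{Dal11} that $C$ is convex.
The proof reduces the problem to a binomial channel with a mean constraint and
applies convex duality. It then constructs a dual feasible ``inverse binomial''
distribution, evaluates it at $d=1/2$, and reaches the other values of $d$ through
\cite{RD15} and the conjecture. We know of no other proof of \eqref{eq:golden}
that can be checked by hand.

Two recent computer-assisted works give much stronger numerical bounds.
Papailiopoulos \cite{Pap26} determines $C(d)$ to within $0.0095$ bits for all $d$.
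Soysal \cite{Soy26} proves that $C(d)\le(1-d)/4$ for $d\ge0.65$, and his argument
is the closest to ours. He describes the trace from right to left with six bits of
context, and bounds the growth of its entropy when one input bit is prepended.
The resulting inequalities telescope by means of a potential function, which is a
table of $2^{26}$ values verified through $2^{33}$ inequalities. Test
distributions have been combined with dynamic programming in a similar way for
finite-state channels \cite{HSP21}.

\subsection{Our main contributions}

Our main result (Theorem~\ref{thm:main}) is the following: \emph{For every
$d\in[0,1]$, the capacity of the deletion channel is at most
$(1-d)\log(1+2^{-4d/(1+d)})$.} This implies both cases of \eqref{eq:golden},
unconditionally and with better constants (Corollary~\ref{coro:golden}).

The proof treats all $d$ at once and works directly with the bits of the trace.
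It needs no auxiliary channel, concentration inequality, special function or
computation, and it does not use \cite{RD15}. The two entropy estimates in it,
\eqref{eq:entropy} and \eqref{eq:gibbs}, are essentially those of
\cite[Sections~4 and~5]{Soy26} with the context cut down to one bit. The new step
is the identity \eqref{eq:variance}, which shows that \emph{the variance of the
first surviving bit} can serve as the potential function. This identity takes the
place of the finite certificate and of the machinery needed to set it up. The
resulting bound is numerically weaker than those of \cite{Pap26,Soy26}, but for
$d\ge0.85$ it is below the computer-assisted $0.3578(1-d)$ of \cite{PR26}.

Besides \eqref{eq:golden}, the paper \cite{Che19} contains a reduction valid for
all repeat channels, and bounds expressed as suprema over a real parameter. Our
main proof does not use them. For completeness, we show that they also have short
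proofs.

\subsection*{Organization}
Section~\ref{sec:highlevel} explains the idea, and Section~\ref{sec:del} contains
the whole proof of the main result. Section~\ref{sec:repeat} and
Appendix~\ref{app:weights} are a supplement on general repeat channels.
Section~\ref{sec:discussion} lists open problems.

\subsection*{Notation}
We write $\log$ for the logarithm to base two and $\ln$ for the natural logarithm.
Information is measured in bits, and $h(r):=-r\log r-(1-r)\log(1-r)$. Throughout,
$p:=1-d$. The length of a string $y$ is $|y|$. The channel output is denoted by
$Y$ for a random input $X\in\{0,1\}^n$, and by $Y_x$ for a fixed input $x$. By
Fano's inequality, the capacity is at most
$\limsup_{n\to\infty}\frac1n\max_X I(X;Y)$, and this is the only fact about
capacity that we use. We also use Gibbs' inequality: $H(Y)\le\E[-\log Q(Y)]$ for
every probability distribution $Q$. See \cite{CT06} for both.

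\section{High-level exposition of the technique}\label{sec:highlevel}

A string $y=y_1\ldots y_m$ is determined by its length and the places where it
changes value. Let
\[
N(y):=\#\{1\le i\le m\colon y_i\ne y_{i+1}\},\qquad\text{where }y_{m+1}:=0,
\]
be the number of \emph{changes} in $y$. We compare both terms of
$I(X;Y)=H(Y)-H(Y|X)$ with $\E[N(Y)]$.

First, a trace with few changes has little entropy. For any $\kappa$, it can be
described at a cost of $\kappa$ bits per change and $\log(1+2^{-\kappa})$ bits per
symbol. Second, the sender cannot produce changes without producing noise. If a
surviving bit is likely to be followed by the opposite bit, then both values occur
nearby in the input, and the deletions decide which of them is seen first. We show
that, whatever the input, the channel generates on average at least $4d/(1+d)$
bits of entropy per change. With $\kappa=4d/(1+d)$, the noise $H(Y|X)$ therefore
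cancels the cost of the changes, and only the cost per symbol remains.

\section{Upper bounds on the capacity of the deletion channel}\label{sec:del}

\subsection{The entropy of a trace}

We need one standard estimate (see, e.g., \cite{Top01}).

\begin{claim}\label{claim:bit}
Every random bit $B$ satisfies $H(B)\ge4\Var(B)$.
\end{claim}

\begin{proof}
Let $r:=\Pr[B=1]$. We may assume $0<r<1$. Expanding the logarithms gives
\[
\frac{h(r)}{r(1-r)}=\frac1{\ln2}\sum_{k\ge0}\frac{r^k+(1-r)^k}{k+1}.
\]
Each term is minimized at $r=1/2$, where the left side equals $4$.
\end{proof}

\begin{lem}\label{lem:noise}
For every $x\in\{0,1\}^n$, we have
$H(Y_x)\ge\dfrac{4d}{1+d}\,\E[N(Y_x)]$.
\end{lem}

\begin{proof}
For $0\le j\le n$, let $T_j$ be the part of $Y_x$ that comes from
$x_{j+1}\ldots x_n$. Thus $T_0=Y_x$ and $T_n$ is empty. Let $B_j$ be the first bit
of $T_j$, with $B_j:=0$ if $T_j$ is empty. For $1\le j\le n$, put
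$r_j:=\Pr[B_j\ne x_j]$. Independently of $T_j$, the bit $x_j$ is either deleted,
so that $T_{j-1}=T_j$, or retained, so that $T_{j-1}=x_jT_j$. We follow three
quantities through this recursion.

\emph{Changes.} Prepending $x_j$ to $T_j$ adds a change exactly when
$B_j\ne x_j$. Hence
\begin{equation}\label{eq:changes}
\E[N(Y_x)]=p\sum_{j=1}^n r_j.
\end{equation}

\emph{Entropy.} Conditioning also on whether $x_j$ is deleted can only decrease
entropy, so
\[
H(T_{j-1}|B_{j-1})\ge d\,H(T_j|B_j)+p\,H(T_j)=H(T_j|B_j)+p\,H(B_j).
\]
Summing over $j$ and using $H(Y_x)=H(B_0)+H(T_0|B_0)$, we get
\begin{equation}\label{eq:entropy}
H(Y_x)\ge H(B_0)+p\sum_{j=1}^nH(B_j).
\end{equation}

\emph{Variance.} Let $v_j:=\Var(B_j)$, so that $v_j=r_j(1-r_j)$ for $j\ge1$. The
bit $B_{j-1}$ differs from $x_j$ exactly when $x_j$ is deleted and $B_j\ne x_j$,
an event of probability $dr_j$. Therefore
\begin{equation}\label{eq:variance}
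v_{j-1}=dr_j(1-dr_j)=d^2v_j+dp\,r_j.
\end{equation}
Summing over $j$, and using $v_n=0$ and \eqref{eq:changes}, we get
\[
d\,\E[N(Y_x)]=v_0+(1-d^2)\sum_{j=1}^nv_j
\le(1+d)\Bigl(v_0+p\sum_{j=1}^nv_j\Bigr).
\]
By Claim~\ref{claim:bit} and \eqref{eq:entropy}, the right side is at most
$(1+d)H(Y_x)/4$.
\end{proof}

\subsection{Derivation of the capacity upper bound}\label{sec:derivation}

Let $\kappa:=4d/(1+d)$. Exactly $\binom mk$ strings of length $m$ have $k$
changes. By the binomial theorem,
\[
Q(y):=\frac{2^{-\kappa N(y)}}{(n+1)(1+2^{-\kappa})^{|y|}}
\]
is therefore a probability distribution on the strings of length at most $n$. Let
$X$ be any random input of length $n$. Since $\E[|Y|]=pn$, Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
H(Y)\le\log(n+1)+pn\log(1+2^{-\kappa})+\kappa\,\E[N(Y)].
\end{equation}
Averaging Lemma~\ref{lem:noise} over $X$ gives $H(Y|X)\ge\kappa\,\E[N(Y)]$.
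Subtracting this from \eqref{eq:gibbs} proves our main result.

\begin{thm}\label{thm:main}
For every $d\in[0,1]$ and every random input $X\in\{0,1\}^n$,
\[
I(X;Y)\le n(1-d)\log\bigl(1+2^{-4d/(1+d)}\bigr)+\log(n+1).
\]
In particular, $C(d)\le(1-d)\log\bigl(1+2^{-4d/(1+d)}\bigr)$.
\end{thm}

\begin{coro}\label{coro:golden}
We have $C(d)\le(1-d)\log(3/2)$ for $d\ge1/2$, and $C(d)\le1-d\log(8/3)$ for
$d<1/2$. Since $3/2<\varphi$ and $8/3>4/\varphi$, both bounds in
\eqref{eq:golden} hold unconditionally.
\end{coro}

\begin{proof}
The function $f(t):=\log(1+2^{-t})$ is decreasing and convex, with $f(0)=1$ and
$f(1)=\log(3/2)$. Since $4d/(1+d)\ge2d$, Theorem~\ref{thm:main} gives
$C(d)\le(1-d)f(2d)$. This settles the case $d\ge1/2$. For $d<1/2$, convexity of
$f$ gives $f(2d)\le1-2d\log(4/3)$, and so
\[
C(d)\le1-d-2(1-d)\,d\log(4/3)\le1-d\log(8/3).\qedhere
\]
\end{proof}

\subsection{The limiting cases}

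As $d\to1$, the coefficient of $1-d$ in Theorem~\ref{thm:main} tends to
$\log(5/4)\approx0.3219$. For comparison, $\log\varphi\approx0.6942$, and the best
coefficient obtained numerically in \cite{Che19} is about $0.4644$.

For small $d$, it is better to replace the variance step by concavity of $h$,
which gives $H(B_{j-1})=h(dr_j)\ge r_jh(d)$. By \eqref{eq:entropy} and
\eqref{eq:changes}, we then have
$H(Y_x)\ge p\sum_{j=1}^nH(B_{j-1})\ge h(d)\,\E[N(Y_x)]$. So we may also take
$\kappa=h(d)$ in Section~\ref{sec:derivation}, and for every $d$,
\begin{equation}\label{eq:small}
C(d)\le(1-d)\log\bigl(1+2^{-h(d)}\bigr).
\end{equation}
As $d\to0$, the right side is $1-h(d)/2-d+o(d)$, which implies the estimate
$C(d)\le1-h(d)/2+o(d)$ of \cite{Che19}. Table~\ref{tab:values} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccccc|}
\hline
$d$ & $0.01$ & $0.1$ & $0.3$ & $0.5$ & $0.7$ & $0.9$ & $\to1$\\
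\hline
Best numerical value in \cite{Che19}
 & $0.965$ & $0.815$ & $0.643$ & $0.552$ & $0.506$ & $0.476$ & $0.464$\\
Better of Theorem~\ref{thm:main} and \eqref{eq:small}
 & $0.961$ & $0.785$ & $0.612$ & $0.483$ & $0.400$ & $0.344$ & $0.322$\\
\hline
\end{tabular}
\caption{Upper bounds on $C(d)/(1-d)$. The last row is rounded up.}
\label{tab:values}
\end{table}

\section{General repeat channels}\label{sec:repeat}

Let $\cD$ be a distribution on the non-negative integers with finite mean
$\lambda$ and mass $d=1-p<1$ at zero. The \emph{$\cD$-repeat channel} replaces the
$j$th input bit by $D_j$ copies, where the $D_j$ are independent samples from
$\cD$. Denote its capacity by $\capa(\cD)$. Bernoulli and Poisson distributions
give the deletion and Poisson-repeat channels.

Let $\overline{\cD}$ be $\cD$ conditioned on being nonzero. The $\cD$-repeat
channel is a deletion channel followed by the $\overline{\cD}$-repeat channel, so
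$\capa(\cD)\le C(d)$ by data processing (cf.\ \cite{AD26}). Thus
Theorem~\ref{thm:main} applies to every repeat channel. In the rest of this
section we reprove the general bounds of \cite{Che19}.

\subsection{Reduction to a memoryless channel}

Let $S_u$ denote a sum of $u$ independent samples from $\cD$. On an integer input
$U\ge0$, the \emph{run channel} outputs $V$, the sum of $S_U$ and an independent
sample from $\overline{\cD}$. Note that $\E[V]=\lambda(1/p+\E[U])$.

The next result is \cite[Theorem~4]{Che19}, and we cut the input at the same
places as the original proof does. The difference is that we charge information
to the length of the output, whose expectation is exactly $\lambda n$. This makes
the concentration and averaging arguments of \cite{Che19} unnecessary.

\begin{thm}[Cheraghchi]\label{thm:reduction}
We have $\capa(\cD)\le\sup_U I(U;V)/(1/p+\E[U])$, where $U$ ranges over the
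finitely supported inputs to the run channel.
\end{thm}

\begin{proof}
Let $c$ be the supremum, so that $I(U;V)\le c\,\E[V]/\lambda$ for every such $U$.
Let $V_1,\ldots,V_M$ be the lengths of the runs of $Y$. Let $s_i$ be the input
position that produces the first bit of the $i$th run, and put $s_{M+1}:=n+1$. Let
$U_i$ count the positions $j$ with $s_i<j<s_{i+1}$ and $X_j=X_{s_i}$.

Given $X$, conditioning on a possible value of $s=(s_1,\ldots,s_M)$ imposes exactly
the following constraints: $D_j=0$ for $j<s_1$; $D_{s_i}>0$ for $i\le M$; and
$D_j=0$ whenever $s_i<j<s_{i+1}$ and $X_j\ne X_{s_i}$. Each constraint involves a
single $D_j$. Hence, given $(X,s)$, the $V_i$ are independent outputs of the run
channel on the inputs $U_i$.

Let $A$ record $M$ and the first bit of $Y$, if there is one. It is a function of
$(X,s)$ and takes at most $2n+1$ values. Given $A=a$, the string $Y$ is determined
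by the $V_i$. Data processing and memorylessness therefore give
\[
I(X;Y|A=a)\le\sum_{i=1}^MI(U_i;V_i|A=a)\le\frac c\lambda\,\E\bigl[|Y|\bigm|A=a\bigr].
\]
Thus $I(X;Y)\le H(A)+I(X;Y|A)\le\log(2n+1)+cn$.
\end{proof}

\subsection{Derivation of the variational bounds}

Call a bounded sequence of positive weights $w(0)=1,w(1),w(2),\ldots$
\emph{admissible} if
\begin{equation}\label{eq:admissible}
H(S_u)+\E[\log w(S_u)]\ge0\qquad\text{for all integers }u\ge0.
\end{equation}
For $q\in(0,1)$, let $Z(q):=\sum_yw(y)q^y$, and let $\mu(q)$ be the mean of the
distribution $w(y)q^y/Z(q)$. By data processing, \eqref{eq:admissible} and Gibbs'
inequality,
\[
I(U;V)\le I(U;S_U)\le H(S_U)+\E[\log w(S_U)]\le\log Z(q)-\lambda\,\E[U]\log q.
\]
The continuous function $q^{\lambda/p}Z(q)$ tends to $0$ as $q\to0$ and exceeds
$1$ near $q=1$, so it equals $1$ at some $q_*\in(0,1)$. At this point the bound
above reads $I(U;V)\le-\lambda(1/p+\E[U])\log q_*$. Together with
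Theorem~\ref{thm:reduction}, this gives the following.

\begin{coro}\label{coro:variational}
For any admissible weights,
\[
\capa(\cD)\le-\lambda\log q_*
\le\sup_{q\in(0,1)}\frac{\log Z(q)-\mu(q)\log q}{1/p+\mu(q)/\lambda}.
\]
\end{coro}

The second inequality holds because the fraction equals $-\lambda\log q_*$ at
$q=q_*$. The variational bounds of \cite{Che19} for the Poisson-repeat and deletion
channels are this supremum for four particular choices of weights. We check in
Appendix~\ref{app:weights} that all four are admissible. We do not revisit the
estimates of $Z(q)$ and $\mu(q)$ that \cite{Che19} gives for evaluating the
supremum.

\section{Discussion and open problems}\label{sec:discussion}

For the alternating input we have $r_{j-1}=1-dr_j$, so for $d<1$ most of the $r_j$
are close to $1/(1+d)$. Hence \eqref{eq:entropy} cannot give
Lemma~\ref{lem:noise} with a constant larger than $(1+d)\,h(1/(1+d))$. This tends
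to $2$ as $d\to1$, as does $4d/(1+d)$. To improve on $\log(5/4)$ one must
therefore strengthen \eqref{eq:entropy} or \eqref{eq:gibbs}, for instance by
following more than one bit of the trace. Soysal \cite{Soy26} asks whether a
compact analytic potential can improve his coefficient $1/4$. The present proof
suggests trying a quadratic function of the distribution of the first few
surviving bits.

For small $d$, the bound \eqref{eq:small} accounts for only half of the true loss
$(1+o(1))h(d)$. It would be interesting to find an equally short proof of a bound
that is explicit for all $d$ and sharp to first order as $d\to0$.

\appendix

\section{Admissibility of Cheraghchi's weights}\label{app:weights}

This appendix is not needed for Theorem~\ref{thm:main} or
Corollary~\ref{coro:golden}. The weights are those of \cite{Che19}, and the
verifications are condensed versions of the calculations there. In this appendix
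only, $H$ and $h$ are measured in nats. We assume $0<d<1$ and write $S:=S_u$.
Condition \eqref{eq:admissible} is trivial for $u=0$, so let $u\ge1$.

\subsection{The Poisson-repeat channel}

Here $S$ is Poisson with mean $m=\lambda u$. The weights are
$w(y)=e^{g(y)-y}/y!$, where $g(0)=0$ and, for $y\ge1$, either $g(y)=y\ln y$ or
$g(y)=y\psi(y)$, with $\psi$ the digamma function. Since $\psi(y)\le\ln y$, both
choices satisfy $w(y)\le y^ye^{-y}/y!\le1$, and it suffices to check
\eqref{eq:admissible} for the second. The condition reads $\E[g(S)]\ge m\ln m$.
Let $\gamma$ be Euler's constant. From
$\psi(y+1)=-\gamma+\int_0^1(1-(1-t)^y)\,\dd t/t$ and the standard formula for the
exponential integral,
\[
\frac{\E[g(S)]}{m}=\E[\psi(S+1)]=-\gamma+\int_0^m\frac{1-e^{-t}}t\,\dd t
=\ln m+\int_m^\infty\frac{e^{-t}}t\,\dd t\ge\ln m.
\]

\subsection{The deletion channel}

Here $S$ is binomial with parameters $u$ and $p$, and the weights have the form
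$w(y)=e^{g(y)-yh(p)/p}/y!$. Since $H(S)=uh(p)-\E[\ln\binom uS]$, condition
\eqref{eq:admissible} reads
\begin{equation}\label{eq:binomial}
\E[g(S)+\ln(u-S)!]-\ln u!\ge0.
\end{equation}

\paragraph{The inverse binomial weights.}
These have $g(y)=\ln\Gamma(1+y/p)-\ln\Gamma(1+yd/p)$, so that
\[
g''(y)=\sum_{k\ge1}\bigl((y+kp)^{-2}-(y+kp/d)^{-2}\bigr)\ge0.
\]
Thus $g(y)+\ln\Gamma(1+u-y)$ is convex on $[0,u]$. It equals $\ln u!$ at
$y=pu=\E[S]$, and Jensen's inequality gives \eqref{eq:binomial}. The weights are
bounded because, with $a:=yd/p$, the number $d\,w(y)=\binom{y+a}yp^yd^{a+1}$ is a
negative binomial probability.

\paragraph{The truncated weights.}
Let $\nu$ be the measure on $(0,1)$ with density $-1/(t\ln(1-t))$. Summing the
classical integrals $\int_0^1(s^j-1)\,\dd s/\ln s=\ln(j+1)$ over $0\le j<k$ gives
\begin{equation}\label{eq:factorial}
\ln k!=\int\bigl((1-t)^k-1+tk\bigr)\,\dd\nu.
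\end{equation}
With $z_+:=\max\{z,0\}$ and $0^0:=1$, the truncated weights have
\begin{equation}\label{eq:truncated}
g(y)=\int\bigl((1-t/p)_+^y-(1-td/p)_+^y+ty\bigr)\,\dd\nu.
\end{equation}
This one formula covers both cases of the definition in
\cite{Che19}.\footnote{For $y\ge1$, let
$G_\epsilon(y):=\int((1-t/\epsilon)_+^y-1+ty/\epsilon)\,\dd\nu$. In the notation of
\cite{Che19}, this is $\mathcal E_{1/\epsilon}(y)$ if $\epsilon\ge1$. If
$\epsilon<1$, splitting the integral at $t=\epsilon$ shows that it is
$\Lambda_\epsilon(y)-y\,\mathrm{Li}(1-\epsilon)/\epsilon+\eta(1-\epsilon)$. In both
cases the function $g_p$ of \cite{Che19} is $G_p-G_{p/d}$, which is
\eqref{eq:truncated}.}
Substitute \eqref{eq:factorial} and \eqref{eq:truncated} into \eqref{eq:binomial},
and use $\E[z^S]=(d+pz)^u$ and $\E[z^{u-S}]=(p+zd)^u$. The left side of
\eqref{eq:binomial} becomes
\[
\int\bigl(\phi(t)-\phi(td)\bigr)\,\dd\nu,\qquad\text{where }
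\phi(t):=(1-\min\{t,p\})^u-(1-t)^u.
\]
This is non-negative because $\phi$ is non-decreasing on $[0,1]$.

It remains to bound the weights. Fix $y\ge1$ and let $F(t):=1-(1-t)_+^y$. This
function is concave on $[0,\infty)$ and vanishes at zero, so it is subadditive.
Since $t+td/p=t/p$ and the density of $\nu$ is at most $t^{-2}$,
\[
g(y)-\ln y!=\int\bigl(F(t)+F(td/p)-F(t/p)\bigr)\,\dd\nu
\le\int_0^\infty\bigl(F(t)+F(td/p)-F(t/p)\bigr)\frac{\dd t}{t^2}.
\]
As $F(t)=yt+O(t^2)$, for each $a>0$ we have
\[
\int_\epsilon^\infty F(at)\,\frac{\dd t}{t^2}
=a\int_\epsilon^\infty F(t)\,\frac{\dd t}{t^2}-ya\ln a+o(1)\qquad(\epsilon\to0).
\]
Taking $a=1$, $d/p$ and $1/p$ shows that the upper bound above equals $yh(p)/p$.
Hence $w(y)\le1$.

\end{document}
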